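# Universal safety for timed Petri nets: a short proof of PSPACE-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulla, Atig, Ciobanu, Mayr and Totzke showed that existential coverability for timed-arc Petri nets, the complement of universal safety, is PSPACE-complete. We give a short, self-contained proof. The tokens that a net can produce are described exactly by four Horn rules on a fixed grid, with birth times in $\frac12\mathbb N$ and current times in $\frac14\mathbb N$. One forward sweep evaluates these rules while storing polynomially many rows of the grid.

## 1. Introduction

In a timed Petri net, every token has a real-valued age. *Existential coverability* asks whether a given transition can eventually fire if we start with sufficiently many tokens of age 0 in a given place, and no other tokens. *Universal safety* is its complement.

**Theorem 1** ([1]). *Existential coverability and universal safety for timed Petri nets, with constants in unary, are PSPACE-complete.*

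**Previous work.** Theorem 1 is due to Abdulla et al. [1] and is also presented in Ciobanu's thesis [2]. The upper bound in [1] takes ten lemmas. It converts the net to a non-consuming normal form and abstracts markings to words of unbounded length. It then represents sets of words by regular expressions and explores them with an acceleration procedure, whose termination and correctness must be proved. The lower bound is a reduction from iterated monotone circuits. I know of no simpler published proof.

Two later papers treat related models.

- Aminof, Rubin, Spegni and Zuleger [3] prove PSPACE-completeness of safety for networks with discrete time.
- André, Jacobs, Karra and Sankur [4] treat dense time with several clocks per process, and obtain an EXPSPACE bound. They reduce to disjunctive timed networks with clock invariants and construct a modified region automaton.

**What is new.** We prove Theorem 1 for the full model of [1], including age inheritance and equality tests between ages. The proof uses no normal form, region words, regular expressions or acceleration. It has two new steps:

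- an exact description of the producible tokens by four rules on a grid that does not depend on the net (Proposition 4);
- a marking argument showing that the sweep needs at most one old row of the grid per variable (Section 5).

The second step also handles equality tests between arbitrarily old tokens. The definition in [1] allows these tests, but its abstraction does not preserve them.

The proof occupies Sections 3–6. The only outside result it uses is Savitch's theorem, NPSPACE = PSPACE [8]. Section 7, which is not needed for Theorem 1, derives the two further claims of [1]: a symbolic representation of the coverable markings and a sharper space bound. Each needs a qualification, and we show why.

**Borrowed ideas.** Running independent computations side by side is standard and goes back at least to German and Sistla [5]. Our warps are the time isomorphisms of Figueira, Hofman and Lasota [6]; see also [7]. Slots, and the fact that availability is constant on a slot, appear in [4]. The sliding window, and the use of one time unit per simulated step in the lower bound, come from [1].

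## 2. The model

We use the model of [1], with arcs grouped by variable. A net has finite sets $P$ of places and $T$ of transitions. Each transition $t$ has its own finite set $V(t)$ of variables and a multiset $\mathrm{new}(t)$ of places. Each variable $x$ has:

- a *guard* $I_x$, which is an open, closed or half-open interval with endpoints in $\mathbb N\cup\{\infty\}$;
- a nonempty multiset $\mathrm{in}(x)$ of places;
- a multiset $\mathrm{out}(x)$ of places.

All multisets are finite. Let $V$ be the set of all variables, $c$ the largest finite endpoint (0 if there is none), and $n$ the input size.

We record each token's birth time instead of its age. A *token* is a pair $(p,b)\in P\times\mathbb R_{\ge0}$, and its age at time $s$ is $s-b$. A *marking* is a multiset of tokens.

A *run* starts at time 0 with any number of copies of $(p_0,0)$, where $p_0$ is the given initial place. It makes finitely many steps of two kinds.

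- **Delay.** Increase the current time, leaving the marking unchanged.
- **Fire $t$** at the current time $s$. For each $x\in V(t)$ choose $b_x$ with $s-b_x\in I_x$. Remove the tokens $\sum_x \mathrm{in}(x)\times\{b_x\}$, which must be present. Add $\sum_x\mathrm{out}(x)\times\{b_x\}$ and $\mathrm{new}(t)\times\{s\}$.

Existential coverability asks whether some run fires a given transition $t^*$.

## 3. Adding and warping runs

For real numbers $0\le b\le s$, define
$$X(b,s)=\{p\in P:\text{ some run ends at time } s \text{ with a token } (p,b)\}.$$

**Lemma 2.** *If every token $(p,b)$ of a marking $M$ satisfies $p\in X(b,s)$, then some run ends at time $s$ in a marking containing $M$.*

*Proof.* Take one run for each token of $M$, counted with multiplicity. Add their initial markings and perform their firings in chronological order, each run using its own tokens. ∎

A *warp* is an increasing bijection $h$ of $\mathbb R_{\ge0}$ with $h(u+1)=h(u)+1$. Warps form a group, and they fix every integer.

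**Lemma 3.** *Let $h$ be a warp and $b\le s$. Then $h(s)-h(b)$ compares with every integer as $s-b$ does, and $X(h(b),h(s))=X(b,s)$.*

*Proof.* For $k\in\mathbb N$, the number $s$ compares with $b+k$ as $h(s)$ compares with $h(b+k)=h(b)+k$. Thus $h$ preserves all guards, and applying it to every time and birth time in a run gives a run. The same holds for $h^{-1}$. ∎

Put $[u]=u$ if $u$ is an integer, and $[u]=\lfloor u\rfloor+\frac12$ otherwise. For $j\in\frac12\mathbb N$, *slot $j$* is the set $\{u:[u]=j\}$. It is a single integer or an open unit interval. Warps preserve slots, and any point of a slot can be moved to any other by a piecewise linear warp.

The *grid* consists of the pairs $(b,s)$ with $b\in\frac12\mathbb N$, $s\in\frac14\mathbb N$ and $b\le s$. To round an arbitrary pair onto the grid, fix for each $b$ a warp $h_b$ with $h_b(b)=[b]$, taking the identity if $b\in\frac12\mathbb N$. Set
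$$\rho(b,s)=\bigl([b],\ \tfrac12[\,2h_b(s)\,]\bigr).$$

In words, we first apply $h_b$. If the current time then lies strictly between two consecutive elements of $\frac12\mathbb N$, we move it to their midpoint. A warp fixing $\frac12\mathbb N$ performs this second move. Hence:

- **(R1)** $\rho(b,s)$ is a grid pair, and it is the image of $(b,s)$ under some warp.
- **(R2)** $\rho(b,b)=([b],[b])$, and the second coordinate of $\rho(b,s)$ is nondecreasing in $s$.

## 4. Four rules

A *table* $Y$ assigns sets of places to pairs $(b,s)$. From now on, inclusions ignore multiplicities. Relative to $Y$, we say that:

- a pair $(b,s)$ *serves* $x$ if $s-b\in I_x$ and $\mathrm{in}(x)\subseteq Y(b,s)$;
- a transition $t$ is *ready in slot $j$* if each $x\in V(t)$ is served by some pair $(b,s)$ with $[s]=j$.

Different variables may be served at different times within the slot.

Let $D$ be the least table on the grid that satisfies the following monotone rules.

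- **Start.** $p_0\in D(0,0)$.
- **Wait.** $D(b,s)\subseteq D(b,s+\frac14)$.
- **New.** If $t$ is ready in slot $j$, then $\mathrm{new}(t)\subseteq D(j,j)$.
- **Inherit.** If $t$ is ready in slot $[s]$ and $(b,s)$ serves $x\in V(t)$, then $\mathrm{out}(x)\subseteq D(b,s)$.

Readiness discovered late in a slot may be used early in the same slot. This is what takes the place of acceleration.

**Proposition 4.** *For all real $0\le b\le s$, we have $X(b,s)=D(\rho(b,s))$. Moreover, some run fires $t$ at time $s$ if and only if $t$ is ready in slot $[s]$ relative to $D$.*

*Proof. Soundness.* Suppose that $t$ is ready in slot $[s]$ relative to $X$. Each $x\in V(t)$ is served by a pair whose second coordinate lies in this slot. Warp that pair to one of the form $(b_x,s)$. By Lemma 3 it still serves $x$. By Lemma 2, a single run supplies all the tokens $\sum_x\mathrm{in}(x)\times\{b_x\}$ at time $s$. So $t$ can fire at time $s$. The same argument allows us to take $b_x=b$ for any given pair $(b,s)$ that serves $x$.

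Consequently the restriction of $X$ to the grid satisfies New and Inherit. It clearly satisfies Start and Wait. Hence $D\subseteq X$ on the grid, and a transition that is ready in slot $[s]$ relative to $D$ can fire at time $s$. Also, by (R1) and Lemma 3,
$$D(\rho(b,s))\subseteq X(\rho(b,s))=X(b,s).$$

*Completeness.* We show by induction along a run that every token $(p,b)$ present at time $s$ satisfies $p\in D(\rho(b,s))$. Initially this holds by Start. Delays preserve it by Wait and (R2).

Suppose that $t$ fires at time $s$ with birth times $b_x$. By the induction hypothesis, (R1) and Lemma 3, each pair $\rho(b_x,s)$ serves $x$ relative to $D$ and has its second coordinate in slot $[s]$. So $t$ is ready in slot $[s]$. Now Inherit gives $\mathrm{out}(x)\subseteq D(\rho(b_x,s))$, and New gives $\mathrm{new}(t)\subseteq D([s],[s])=D(\rho(s,s))$. ∎

## 5. The upper bound

By Proposition 4, we must decide whether $t^*$ is ready in some slot relative to $D$. Call $D(b,\cdot)$ *row $b$*. A row has at most three entries in each slot.

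No rule has a premise in a later slot than its conclusion, and only Wait has a premise in an earlier slot. So the following *sweep* computes $D$. For $j=0,\frac12,1,\dots$:

1. Copy the last entry of each existing row into its entries for slot $j$, and forget all earlier entries. Open an empty row $j$.
2. Apply the rules within slot $j$ until nothing changes.
3. Accept if $t^*$ is ready in slot $j$.

It remains to bound the number of rows. Call row $b$ *old* in slot $j$ if $j-b>c$, and *young* otherwise. At most $2c+1$ rows are young.

An old row has $j-b\ge c+\frac12$, so its age exceeds $c$ at every grid time in this slot and in all later ones. It therefore satisfies exactly the unbounded guards, and its birth time need not be stored. Since entries only grow, **once an old row serves $x$, it serves $x$ for the rest of the sweep**.

Fix an execution of the sweep. For each variable $x$, consider the first moment, if any, at which an old row serves $x$, and *mark* one such row. At most $|V|$ rows are marked.

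Now repeat the execution, deleting each unmarked row as soon as it becomes old. Rows affect one another only through readiness. No readiness test changes, because whenever a deleted row would have served $x$, the row marked for $x$ serves it too. So the surviving rows evolve as before, and acceptance is unchanged.

A nondeterministic algorithm can therefore run the sweep and guess, whenever a row becomes old, whether to keep it, keeping at most $|V|$ old rows. Wrong guesses only lose information, so they cannot cause a false acceptance.

The algorithm stores $j\bmod 1$, the young rows indexed by $j-b$, and the retained old rows. This takes space
$$O\bigl(|P|\,(c+1+|V|)+\log n\bigr),$$
which is polynomial because $c$ is given in unary. By Savitch's theorem, existential coverability is in PSPACE.

## 6. The lower bound

Fix a deterministic one-tape machine for a language in PSPACE. On input $w$ it stays within cells $0,\dots,N-1$, where $N\ge3$ is polynomial in $|w|$. Write configurations as words of length $N$ over a fixed alphabet $\Gamma$, attaching the state to the scanned cell. We may assume that halting configurations repeat forever, and that the machine accepts exactly when a special symbol $\mathsf{acc}$ appears in cell 0. A fixed function $f:\Gamma^3\to\Gamma$ gives the next symbol of cell $i$ from the symbols of cells $i-1,i,i+1$, with indices modulo $N$.

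The net has places $p_0$ and $q_{i,a}$, for $0\le i<N$ and $a\in\Gamma$. To *read* a token means to remove it and put it back, using a separate variable for each token. To *create* a token means to add it with age 0. There are three kinds of transitions.

- One transition reads $p_0$ at age 0. For each cell $i$, it creates $q_{i,a}$, where $a$ is the initial symbol of that cell.
- For each $i$ and each $(a,a',a'')\in\Gamma^3$, a transition reads $q_{i-1,a}$, $q_{i,a'}$ and $q_{i+1,a''}$, all at age exactly 1. It creates $q_{i,f(a,a',a'')}$.
- The target $t^*$ reads $q_{0,\mathsf{acc}}$ at age 0.

By induction along any run, if a token $(q_{i,a},b)$ occurs, then $b$ is an integer and cell $i$ holds $a$ after $b$ steps. Conversely, fire the first transition at time 0 and the appropriate $N$ transitions at each of the times $1,2,\dots$. This creates every configuration in turn. So $t^*$ can fire if and only if the machine accepts $w$.

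The net is computable in logarithmic space. As in [1], it is non-consuming and has $c=1$. Since PSPACE is closed under complement, **this completes the proof of Theorem 1.** ∎

## 7. Supplement: the two further claims of [1]

Section 4.3 of [1] also states that the coverable markings are represented by at most $12K$ regular expressions of length 2 or 4, where $K=2^{2|P|(c+2)}$. It further states that the problem can be solved in deterministic space $O(|P|\,c)$.

### 7.1 Symbolic representation

Here markings are described by ages, as in [1]. A marking is *coverable* if it is contained in the last marking of some run.

To form an *abstraction* of a marking, choose a finite set $S\subset[0,1)$ containing 0 and the fractional parts of all its ages. For each $\varphi\in S$, in increasing order, write the letter
$$\{(p,\min(\lfloor a\rfloor,c+1)):\text{some token in } p \text{ has age } a \text{ with } \mathrm{frac}(a)=\varphi\}.$$
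An expression denotes the markings contained in some marking that has an abstraction in its language.

Such expressions cannot always denote the coverable set exactly. Let one transition read $p_0$ at age 1 and create $q$. Let $t^*$ have a single variable $x$, with $\mathrm{in}(x)=\mathrm{out}(x)=\{p_0,q\}$ and guard $[0,\infty)$. Then $t^*$ never fires, since tokens in $p_0$ are born at time 0 and tokens in $q$ at time 1. But at time 3, their ages 3 and 2 are both recorded as 2. Any expression that includes this marking also includes one that enables $t^*$.

The representation must therefore be understood up to abstraction. In that form it holds for all nets.

**Corollary 5.** *One can compute, in exponential time, at most $2K$ expressions of the forms $A_0A_1^*$ and $A_0A_1^*A_2A_3^*$, where the $A_i$ are letters, such that the markings they denote have the same set of abstractions as the coverable markings.*

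*Proof.* Let $L_s(\varphi)$ be the letter formed from all tokens $(p,b)$ with $p\in X(b,s)$ and $\mathrm{frac}(s-b)=\varphi$. By Lemma 3, it depends only on $[s]$, on whether $\varphi=0$, and on how $\varphi$ compares with $\mathrm{frac}(s)$. By Lemma 2, the markings coverable in slot $j$ therefore have the same abstractions as those denoted by
$$E_j=\begin{cases}L_j(0)\;L_j(\tfrac12)^* & \text{if } j\in\mathbb N,\\[2pt] L_j(0)\;L_{j+1/4}(\tfrac14)^*\;L_j(\tfrac12)\;L_{j-1/4}(\tfrac34)^* & \text{otherwise.}\end{cases}$$
These letters involve only grid pairs in slot $j$. On the grid $\rho$ is the identity, so $X=D$ there.

Run the nondeterministic sweep without step 3 and with $c+1$ as the threshold for being old. Store $b\bmod1$ with each old row, and allow $4|P|$ additional old rows. In slot $j$, every branch reads off an expression contained letterwise in $E_j$. Some branch reads off $E_j$ itself, by keeping one witnessing row for each pair $(p,c+1)$ in each letter. Searching the exponentially many configurations thus finds the letterwise maximal expressions among the $E_j$.

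There are at most $K$ expressions of the first form. Suppose that integers $j<j'$ satisfy $E_j=E_{j'}$. Then the rows of age less than $c+1$, matched by age, have equal entries at times $j$ and $j'$ (a missing row counts as empty). Every other row at time $j$ is still present at time $j'$, with an entry at least as large. So every derivation in slot $j+\frac12$ can be repeated in slot $j'+\frac12$, and $E_{j+1/2}$ is contained letterwise in $E_{j'+1/2}$. Hence at most $K$ expressions of the second form are maximal. ∎

### 7.2 Deterministic space

Call a net *tame* if every variable with an unbounded guard takes its input tokens from a single place. Variables with bounded guards are unrestricted. The example in Section 7.1 shows that the abstraction of [1] can give a wrong answer for nets that are not tame.

**Corollary 6.** *For tame nets, existential coverability is decidable in deterministic space $O(|P|(c+1))$, plus $O(\log n)$ for pointers into the input.*

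*Proof.* In the sweep, replace all old rows by their entrywise union. By tameness, the union serves $x$ exactly when some old row does, so the rules commute with this replacement. The sweep is now deterministic and carries $O(|P|(c+1))$ bits from slot to slot. A counter of the same order of length stops it once its state must have repeated. ∎

This bound cannot hold for all nets unless $\mathsf L=\mathsf P$. The monotone circuit value problem is P-complete under logspace reductions [9]. Write a topologically ordered circuit as Horn clauses on atoms $1,\dots,N$, with every body atom smaller than its head and with output $N$.

On two disjoint sets of $O(\log N)$ places, choose antichains of nonempty sets $C_1,\dots,C_N$ and $H_1,\dots,H_N$. Add a place $p_0$ and put $C_0=\{p_0\}$. Each set below is read through a single variable.

- For each $i\ge1$, a transition reads $C_{i-1}$ at age 1 and creates $C_i$.
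- For each clause with head $i$, a transition reads $C_i$ at age 0, reads $H_k$ at any age for each body atom $k$, and creates $H_i$.
- The target reads $H_N$ at any age.

All births occur at the times $0,\dots,N$. By induction on $i\ge1$, the places that can hold a token born at time $i$ are those of $C_i$, together with those of $H_i$ exactly when atom $i$ is derivable. So the target can fire exactly when the circuit outputs true. Here $c=1$ and $|P|=O(\log N)$, so the bound of Corollary 6 would be logarithmic.

## References

[1] P. A. Abdulla, M. F. Atig, R. Ciobanu, R. Mayr, P. Totzke. Universal safety for timed Petri nets is PSPACE-complete. *CONCUR 2018*, LIPIcs 118, 6:1–6:15. arXiv:1806.08170.

[2] R. Ciobanu. *Verification problems for timed and probabilistic extensions of Petri nets.* PhD thesis, University of Edinburgh.

[3] B. Aminof, S. Rubin, F. Spegni, F. Zuleger. Parameterized model-checking of discrete-timed networks and symmetric-broadcast systems. *Logical Methods in Computer Science* 21(2), 2025. arXiv:2310.02466.

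[4] É. André, S. Jacobs, S. L. Karra, O. Sankur. Parameterized verification of timed networks with clock invariants. *FSTTCS 2025*, LIPIcs 360, article 8. arXiv:2408.05190.

[5] S. M. German, A. P. Sistla. Reasoning about systems with many processes. *Journal of the ACM* 39(3), 675–735, 1992.

[6] D. Figueira, P. Hofman, S. Lasota. Relating timed and register automata. arXiv:1011.6432, 2010.

[7] L. Clemente, S. Lasota, R. Piórkowski. Determinisability of one-clock timed automata. *CONCUR 2020*. arXiv:2007.09340.

[8] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4(2), 177–192, 1970.

[9] L. M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. *SIGACT News* 9(2), 25–29, 1977.
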